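\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Acc}{\mathcal{A}}
\newcommand{\Wob}{\mathcal{W}}

\title{Interference limits on $W'$ and $Z'$ gauge boson masses\\
beyond the reach of resonance searches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
New limits on heavy gauge boson masses are derived from published LHC data on
$pp\to\ell\nu$, with the full $W$--$W'$ propagator structure retained. They
rest on two inequalities. The first extends a contact-interaction fit to a
resonance within kinematic reach, whatever its on-shell production rate. The
second bounds the signal of a constructively interfering resonance of any width
by two moments of the Standard Model spectrum. Under stated assumptions on the
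experimental likelihoods and spectra, we obtain $M_{W'}>9.7$~TeV at 95\% C.L.\
in the Sequential Standard Model, where resonance searches reach 6.0~TeV. In
the Un-Unified SU(2)$\times$SU(2)$\times$U(1) model, we obtain
$M_{W'}\simeq M_{Z'}>5.9$~TeV for all perturbative mixing angles, and 6.3~TeV
for moderate ones.
\end{abstract}

\section{Introduction}
\label{sec:1}

Heavy partners of the $W$ and $Z$ bosons appear whenever the electroweak gauge
group of the Standard Model (SM) is enlarged by a second SU(2) factor. Two
common benchmarks are the Sequential Standard Model (SSM) \cite{Altarelli} and
the Un-Unified (UU) model \cite{GJS}, a member of the
$\mathrm{G}(221)=\mathrm{SU}(2)\times\mathrm{SU}(2)\times\mathrm{U}(1)$ class
\cite{Hsieh}. Je\v{z}o, Klasen, Lamprea, Lyonnet and Schienbein
\cite{JezoPoS,Jezo} compared NLO+NLL predictions including interference with
8~TeV data. They found $M_{W'}>3.5$~TeV in the SSM and
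$M_{W'}\simeq M_{Z'}>3.9$--4~TeV in the UU model.

With Run~2 data, the SSM limit has risen to 6.0~TeV in ATLAS \cite{ATLAS} and
5.7~TeV in CMS \cite{CMS}. Both searches omit the interference, whose importance
is well known \cite{Accomando}. Cesarotti, McCullough and Riembau \cite{CMR}
recently included it and estimated that the CMS limit remains similar. Resonance
searches have also been recast for G(221) models \cite{Araz}. In the UU model,
the on-shell leptonic rate exceeds that of the SSM by at most 16\%. The ATLAS
result therefore corresponds to about 6.1~TeV at the most favourable mixing
angle, and to less elsewhere.

A second approach treats the heavy boson as a contact interaction and fits the
Drell--Yan tails \cite{Farina,Ricci,ATLASmT,Marzocca}. In this way CMS measured
the oblique parameter \cite{CMS}
\begin{equation}
 \Wob=-1.2^{+0.5}_{-0.6}\times10^{-4}.
 \label{eq:W}
\end{equation}
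The conversion of $\Wob$ into the mass $M$ of a very heavy vector boson is
standard \cite{Farina,CMS}. It gives $\Wob=m_W^2/M^2$ in the SSM. In the UU
model the sign is opposite, and Eq.~\eqref{eq:W} yields only $M>5.4$~TeV. By
itself, however, this conversion does not establish a lower limit in the SSM.
Just above the direct limit the $W'$ is still produced on shell, and these
events counteract the deficit that the fit looks for.

In this paper we close that gap. Resonant events cannot hide the deficit without
also populating the highest transverse masses, where none were observed. We make
this statement quantitative, and we also derive a UU limit that holds up to the
largest perturbative widths. No simulation is used: all numbers follow from the
formulae below and from published tables.

\section{Set-up and analytical results}
\label{sec:2}

Let $Q$ be the invariant mass of the lepton pair and $m_T$ its transverse mass.
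Masses are in TeV, and $Q\gg m_W$. We denote by $\dd\mu_i(Q)$ the expected number
of SM $W^*\to\ell\nu$ events of true mass $Q$ that are reconstructed in bin $i$,
and by $\av{\cdot}_i$ the corresponding average.

In both models the $W$ and $W'$ couple to the same left-handed currents. To all
orders in QCD, the new boson therefore replaces $\dd\mu_i$ by $R(Q)\,\dd\mu_i$,
where $R$ is the squared ratio of propagators. This is the familiar reweighting
property (see e.g.\ \cite{Ricci}). Predictions built on the experimental SM
yields thus inherit their NNLO QCD corrections and detector response. We assume
that electroweak corrections factorise in the same way.

\subsection{Transverse mass distributions}
\label{sec:mt}

We need a few moments of $Q$, whereas the experiments publish $m_T$ spectra. We
relate the two by the Born decay distribution
$\frac38(1+\cos^2\theta)\,\dd\cos\theta$, with $m_T=Q\sin\theta$ \cite{Smith}.
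At fixed $Q>m_0$, the probability that $m_T>m_0$ is
\begin{equation}
 \Acc(r)=\tfrac14\,c\,(3+c^2),\qquad r=m_0/Q,\qquad c=\sqrt{1-r^2}.
 \label{eq:acc}
\end{equation}
Among the events with $m_T>m_0$, and for any spectrum in $Q$,
\begin{align}
 \av{Q^2}&=\Big\langle \tfrac53 m_T^2-\tfrac34 m_0^2
            +\tfrac1{12}\,m_0^6/m_T^4\Big\rangle,\label{eq:q2}\\
 \av{Q^4}&=\Big\langle \tfrac{35}{16} m_T^4-\tfrac54 m_0^2m_T^2
            +\tfrac1{16}\,m_0^8/m_T^4\Big\rangle.\label{eq:q4}
\end{align}
To prove this, fix $Q$ and let $J_k=\int_0^c(1+v^2)(1-v^2)^k\,\dd v$. Then
\[
 J_{-2}=\frac{c}{r^2},\qquad J_0=c+\frac{c^3}{3},\qquad J_1=c-\frac{c^5}{5},
 \qquad J_2=c-\frac{c^3}{3}-\frac{c^5}{5}+\frac{c^7}{7}.
\]
Inserting $r^2=1-c^2$ shows that
$\frac53J_1-\frac34r^2J_0+\frac1{12}r^6J_{-2}$ and
$\frac{35}{16}J_2-\frac54r^2J_1+\frac1{16}r^8J_{-2}$ both equal $J_0$.
Integration over $Q$ gives Eqs.~\eqref{eq:q2} and \eqref{eq:q4}. Moments in a
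finite bin follow by subtraction.

The same angular distribution gives $\av{\sin^8\theta}=128/385$. For a cumulative
spectrum $N(m_T)\propto m_T^{-n}$, the mean of $Q^2$ at fixed $m_T$ is
\begin{equation}
 m_T^2\,\frac{\av{\sin^{n-2}\theta}}{\av{\sin^n\theta}}
 =m_T^2\,\frac{(n+2)(n+3)}{n(n+4)}.
 \label{eq:cond}
\end{equation}

\begin{table}[t]
\centering
\begin{tabular}{llccc}
\hline
ATLAS & $m_T$ [TeV] & 1--2 & 2--3 & $>3$\\
 & observed & 818 & 17 & 0\\
 & SM & $830\pm80$ & $20.2\pm3.1$ & $1.3\pm0.5$\\
\hline
CMS & $m_T$ [TeV] & $>1$ & $>2$ & $>3$\\
 & observed & 831 & 23 & 1\\
 & SM & $820\pm64$ & $21\pm2.5$ & $1.2\pm0.24$\\
\hline
\end{tabular}
\caption{Electron-channel yields at 13~TeV, from Table~1 of Ref.~\cite{ATLAS}
and, for the CMS search \cite{CMS}, as tabulated in Table~1 of Ref.~\cite{CMR}.}
\label{tab:data}
\end{table}

We interpolate the SM yields of Table~\ref{tab:data} by power laws, which gives
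$n=5.3$ between 1 and 2~TeV and $n\simeq7$ between 2 and 3~TeV. The 7200 events
that ATLAS expects between 0.6 and 1~TeV give $n=4.4$ there.

Above 3~TeV we take $n=10$. This value follows from the ATLAS signal yields in
that bin, 86 and 2.01 events for $M=4$ and 6~TeV. In the narrow-width
approximation they scale as $\Acc(3/M)M^{-n}$, so that $n=10.1$. The total ATLAS
background of 0.02 events above 5.1~TeV would give $n\simeq8$.

To compare samples we use their exposure, the luminosity times the peak signal
efficiency \cite{ATLAS,CMS}. It is $139\times0.79=110~\mathrm{fb}^{-1}$ for ATLAS
electrons and $138\times(0.70+0.77)=203~\mathrm{fb}^{-1}$ for CMS electrons plus
muons. The fit \eqref{eq:W} uses $101~\mathrm{fb}^{-1}$ of the CMS data, an
exposure of $148~\mathrm{fb}^{-1}$.

For ATLAS electrons, the four power-law ranges give
$\int m_T^8\,|\dd N|\simeq(0.1+0.9+1.9+4.3)\times10^4$. Multiplying by $385/128$
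and by $148/110$ gives $2.9\times10^5$ for the eighth moment of $Q$ in the CMS
fit. We use the larger value
\begin{equation}
 I_8\equiv\sum_i\int Q^8\,\dd\mu_i\le 3.6\times10^5=600^2 .
 \label{eq:I8}
\end{equation}

\subsection{Cross sections and interferences}
\label{sec:int}

We write $x=Q^2/M^2$, $\gamma=\Gamma/M$ and
\[
 D(x)=(1-x)^2+\gamma^2x^2 .
\]

\paragraph{Destructive interference.}
In the SSM, $\gamma=0.035$ and
\begin{equation}
 R=\left|1+\frac{x}{x-1+i\gamma x}\right|^2
  =1-2x-x^2+\frac{x^3\,[(1+\gamma^2)x+2\gamma^2]}{D(x)} .
 \label{eq:RSSM}
\end{equation}
We split $R$ into a \emph{continuum} $R_0=\min\{R,(1-x)^2,1\}\ge0$ and a
\emph{resonant excess} $R-R_0\ge0$. Each entry of the minimum is at least
$1-2x-x^2$, and $R_0\le(1-x)^2$. Hence
\begin{equation}
 |R_0-(1-2x)|\le x^2\qquad\text{for all }x\ge0,
 \label{eq:rem}
\end{equation}
including on and above the pole. By Eq.~\eqref{eq:RSSM}, the excess vanishes
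unless $x>0.585$, i.e.\ $Q>0.76M$.

\paragraph{Constructive interference.}
In the UU model, quarks and leptons couple to separate SU(2) groups with
couplings $g_q$ and $g_\ell$, where $g^{-2}=g_q^{-2}+g_\ell^{-2}$ and
$t=g_\ell/g_q$. Since the resonance can be broad, we resum the absorptive parts
in the propagator matrix, as advocated in Ref.~\cite{Cacciapaglia}. They are
diagonal in the gauge basis and replace $g_j^2$ by $G_j=g_j^2/(1+i\gamma_j)$, with
\[
 \gamma_q=\frac{9g_q^2}{48\pi}\Big(1+\frac{\alpha_s}{\pi}\Big),\qquad
 \gamma_\ell=\frac{13}{4}\,\frac{g_\ell^2}{48\pi}.
\]
Here $\gamma_\ell$ includes the Higgs doublet. We neglect running, so that the
couplings and $M$ are Lagrangian parameters at the scale of the data. With
$U=M^2/(g_q^2+g_\ell^2)$, the inverse propagator and its quark--lepton element are
\[
 \Pi=\begin{pmatrix}Q^2/G_q-U&U\\U&Q^2/G_\ell-U\end{pmatrix},\qquad
 (\Pi^{-1})_{q\ell}=\frac{G_qG_\ell}{(G_q+G_\ell)\,Q^2}\;
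 \frac1{1-z\,Q^2/M^2},
\]
where $z=(g_q^2+g_\ell^2)/(G_q+G_\ell)$. The first factor is the SM amplitude.

Now $1/z$ is a convex combination of the two numbers $1/(1+i\gamma_j)$, which lie
on the circle $|\zeta-\frac12|=\frac12$. Writing $z=h(1+i\gamma)$, it follows that
$0\le\gamma\le\max_j\gamma_j$ and $1\le h\le1+\max_j\gamma_j^2$. Therefore
\begin{equation}
 R=\frac1{D(Q^2/\bar M^2)},\qquad \bar M=\frac{M}{\sqrt h}\le M .
 \label{eq:RUU}
\end{equation}
The perturbativity condition $g_j^2\le4\pi$ of Ref.~\cite{Jezo} gives
$\gamma^2\le0.6$ and $\bar M\ge0.79M$. For $0.6\le t\le3$ and $g^2=0.426$ one has
$\gamma\le0.1$.

The Cauchy--Schwarz inequality $\av{1/D}\av{D}\ge1$ then yields, in any bin,
\begin{equation}
 \av{R}_i\ \ge\ \frac1{\av{D}_i}
 =\left[1-\frac{2\av{Q^2}_i}{\bar M^2}
 +(1+\gamma^2)\frac{\av{Q^4}_i}{\bar M^4}\right]^{-1}.
 \label{eq:CS}
\end{equation}
No expansion in $Q/M$ or in the width has been made.

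\section{Gauge boson mass limits in the SSM and the UU model}
\label{sec:3}

We now apply Eq.~\eqref{eq:rem} to the CMS fit and Eq.~\eqref{eq:CS} to the event
counts of Table~\ref{tab:data}. The standard normal distribution function is
denoted by $\Phi$.

\subsection{Limit on the SSM $W'$ boson mass}
\label{sec:ssm}

CMS obtained Eq.~\eqref{eq:W} by fitting the electron and muon $m_T$ spectra with
the weight $R=(1-\kappa Q^2)^2$, where $\kappa=\Wob/m_W^2$, up to terms of order
$10^{-4}$ that do not grow with energy. We use one further observation: no event
with $m_T>4$~TeV was seen in either CMS channel \cite{CMS} or in the ATLAS
electron channel \cite{ATLAS}. We call these three regions the \emph{veto
region}.

Besides the inputs of Sec.~\ref{sec:mt}, we assume the following.
\begin{itemize}
\item[(i)] The fit is in the usual asymptotic regime \cite{Cowan}. Its estimator
is linear in the counts and nuisance parameters, and is Gaussian for the
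continuum. We take the larger of the two errors in Eq.~\eqref{eq:W}, so that the
error on $\kappa$ is $\sigma=0.6\times10^{-4}/m_W^2=1/107.7$.
\item[(ii)] The relative systematic uncertainty in each bin below 4~TeV is at
most 45\%. For comparison, above 3~TeV it is 20\% for CMS electrons and 39\% for
ATLAS muons \cite{ATLAS}.
\item[(iii)] The fraction of the resonant excess with $m_T>4$~TeV is at least
$\Acc_*=\Acc(4/0.9M)$. Using $Q=0.9M$ in place of the pole mass allows for the
low-mass shoulder, radiation and resolution. For a $Q^{-12}$ spectrum,
Eq.~\eqref{eq:RSSM} puts only about 5\% of the excess below $0.9M$.
\end{itemize}
The total size of the excess depends on poorly known parton densities. We make no
assumption about it.

\paragraph{The weight of one event.}
Let $n_i$ and $b_i$ be the observed and SM counts in bin $i$, and let
$u_i=-2\int Q^2\dd\mu_i$ be the derivative of the prediction with respect to
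$\kappa$. The vector $a_i$ collects its derivatives with respect to the nuisance
parameters, whose auxiliary measurements $y$ have unit covariance. The linearised
maximum-likelihood estimator is
\[
 T\equiv\frac{\hat\kappa}{\sigma}=\sum_iw_i(n_i-b_i)-\sigma\,\beta\cdot y,\qquad
 w_i=\sigma\,\frac{u_i-a_i\cdot\beta}{b_i},
\]
where $\beta$ minimises $\sum_i(u_i-a_i\cdot\beta)^2/b_i+|\beta|^2$ and the
minimum equals $\sigma^{-2}$. The observed value is $T=-2$. The value of the
minimum and its stationarity give
\begin{equation}
 \sum_iw_i^2b_i+\sigma^2|\beta|^2=1,\qquad \sum_iw_ia_i=\sigma\beta,\qquad
 \sum_iw_iu_i=\frac1\sigma .
 \label{eq:norm}
\end{equation}
By the second relation, the mean of $T$ does not depend on the nuisance
parameters. By the first, $\sigma|\beta|\le1$. For every bin below 4~TeV we
therefore have
\begin{equation}
 |w_i|\le2\sigma\av{Q^2}_i+\frac{|a_i|}{b_i}
 \le\frac{2\times18.5}{107.7}+0.45<\omega\equiv0.8 .
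 \label{eq:omega}
\end{equation}
Here we used (ii), and Eq.~\eqref{eq:cond} at $m_T=4$ with $n\ge8$. Neither the
binning nor the correlations of the CMS fit are needed.

\paragraph{The continuum.}
The events form two independent Poisson samples: the continuum together with the
other backgrounds, and the resonant excess. Let $T_0$ be the estimator evaluated
on the first sample. Since $R_0\le1$, its variance is at most one. With
$\delta=R_0-1+2x$, Eq.~\eqref{eq:norm} gives its mean as
\[
 \mathrm E\,T_0=\frac1{\sigma M^2}+\sum_iw_i\int\delta\,\dd\mu_i .
\]
The Cauchy--Schwarz inequality, $\int\dd\mu_i\le b_i$ and Eq.~\eqref{eq:rem}
bound the last term:
\[
 \Big|\sum_iw_i\int\delta\,\dd\mu_i\Big|^2
 \le\Big(\sum_iw_i^2b_i\Big)\Big(\sum_i\int\delta^2\,\dd\mu_i\Big)
 \le\frac{I_8}{M^8}.
\]
By Eq.~\eqref{eq:I8}, the mean of $T_0$ exceeds the observed value by at least
\begin{equation}
 Z(M)=2+\frac{107.7}{M^2}-\frac{600}{M^4}.
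 \label{eq:Z}
\end{equation}

\paragraph{The resonant excess.}
Let $\lambda$ be the expected number of excess events that enter the fit below
4~TeV, and $\lambda_V$ the expected number in the veto region. The ratio of the
two exposures is $(110+203)/148>2$. Assumption (iii) then gives
\begin{equation}
 \frac{\lambda}{\lambda+\lambda_V}\le\rho(M)\equiv\frac{1-\Acc_*}{1+\Acc_*}.
 \label{eq:rho}
\end{equation}

Let $p(M)$ be the probability that $T\le-2$ and that the veto region is empty, as
observed. This outcome requires that no excess event falls into the veto region.
If $k$ excess events enter the fit, Eq.~\eqref{eq:omega} also requires
$T_0\le-2+k\omega$. The probability of the latter is at most
$\Phi_*(k\omega-Z)$, where $\Phi_*(v)=\Phi(v)$ for $v\le0$ and $\Phi_*(v)=1$
otherwise. Hence
\[
 p(M)\le\sum_{k\ge0}e^{-\lambda-\lambda_V}\frac{\lambda^k}{k!}\,\Phi_*(k\omega-Z)
 \le\sum_{k\ge0}e^{-\lambda-\lambda_V}\frac{(\lambda+\lambda_V)^k}{k!}\,
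 \rho^k\,\Phi_*(k\omega-Z).
\]
The last sum is a Poisson average, so that
\begin{equation}
 p(M)\ \le\ \max_{k\ge0}\ \rho(M)^k\,\Phi_*\big(k\omega-Z(M)\big).
 \label{eq:main}
\end{equation}
The production rate of the resonance has dropped out.

\paragraph{Result.}
The measurement \eqref{eq:W} lies two standard deviations from the SM, on the
side opposite to the SSM. A plain test $p<0.05$ would thus reject arbitrarily
large masses. Following the CL$_s$ idea \cite{Read}, we divide by the SM tail
probability of the fit and demand $p(M)/\Phi(-2)<0.05$, i.e.\
$p(M)<1.137\times10^{-3}$.

Both $\rho$ and $Z$ decrease with $M$ in the range of interest. On an interval
$[M_1,M_2]$ we may therefore evaluate Eq.~\eqref{eq:main} with $\rho(M_1)$ and
$Z(M_2)$. Table~\ref{tab:ssm} shows that every mass between 5.6 and 9.7~TeV is
excluded.

\begin{table}[t]
\centering
\begin{tabular}{cccccc}
\hline
$[M_1,M_2]$ [TeV] & $\rho(M_1)$ & $Z(M_2)$ & maximising $k$ &
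bound on $10^3p$ & bound on $p/\Phi(-2)$\\
\hline
$[5.6,\,6.0]$ & 0.3223 & 4.528 & 6 & 1.12 & 0.049\\
$[6.0,\,6.5]$ & 0.2661 & 4.212 & 4 & 0.78 & 0.034\\
$[6.5,\,7.5]$ & 0.2162 & 3.724 & 3 & 0.94 & 0.041\\
$[7.5,\,8.5]$ & 0.1529 & 3.375 & 2 & 0.89 & 0.039\\
$[8.5,\,9.2]$ & 0.1147 & 3.188 & 1 & 0.97 & 0.043\\
$[9.2,\,9.7]$ & 0.0962 & 3.076 & 1 & 1.10 & 0.048\\
\hline
\end{tabular}
\caption{The bound \eqref{eq:main} for the SSM $W'$ boson. Each row applies to
the whole interval. At individual masses the bound is stronger, e.g.\
$p/\Phi(-2)\le0.016$ at 7~TeV.}
\label{tab:ssm}
\end{table}

Lower masses are excluded by the resonance searches, and interference does not
open a gap at the junction. For $M=5.6$~TeV, Ref.~\cite{CMR} finds 2.0 CMS
electron events more than in the SM at $m_T>3$~TeV, interference included. Since
$R_0\le1$, the resonant excess there is at least as large. By
Eq.~\eqref{eq:acc} at $Q=0.9M$, 70\% of it lies above 4~TeV, and the veto region
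has 3.2 times the exposure. Thus $\lambda_V\gtrsim4.5$, and an empty veto region
alone has a probability of about 1\% or less. The yield grows rapidly as the mass
is lowered. We conclude that
\begin{equation}
 M_{W'}>9.7~\text{TeV}\qquad\text{(SSM, 95\% C.L.)}.
 \label{eq:limSSM}
\end{equation}

With the upward error $0.5\times10^{-4}$ of Eq.~\eqref{eq:W}, the endpoint would
move to about 11.4~TeV. The observed limit benefits from the negative central
value: had CMS found $\Wob=0$, the contact approximation would give 7.4~TeV.

\subsection{Limits on the UU $W'$ and $Z'$ boson masses}
\label{sec:uu}

Here we use only electrons, because Eqs.~\eqref{eq:q2} and \eqref{eq:q4} require
a good $m_T$ resolution (about 1\% in ATLAS \cite{ATLAS}). We add the two
experiments in bin~I, $2<m_T<3$~TeV, and in bin~II, $m_T>3$~TeV. The power laws
$n=7$ and $n=10$ of Sec.~\ref{sec:mt} fix the moments:
\[
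\begin{array}{c|ccccc}
 & n_i & b_i & \epsilon_i & \av{Q^2}_i & \av{Q^4}_i\\ \hline
 \mathrm{I} & 39 & 40.0 & 0.122 & 6.03 & 40.0\\
 \mathrm{II} & 1 & 2.5 & 0.237 & 12.54 & 172.4
\end{array}
\]

The relative uncertainties $\epsilon_i$ combine the errors of
Table~\ref{tab:data}, with $\pm2.5$ for CMS in bin~I. We treat 10\% of the yield
in bin~I and 12\% in bin~II as an uncertainty common to both experiments. These
values interpolate the ATLAS parton-density and electroweak uncertainties, 9\% at
2~TeV and 17\% at 6~TeV \cite{ATLAS}.

We take the $W^*$ fraction of the background to be $f=0.9$; ATLAS quotes up to
0.95. By Eq.~\eqref{eq:CS}, the signal is then at least
\begin{equation}
 s_i=f\,b_i\left(\frac1{\av{D}_i}-1\right).
 \label{eq:s}
\end{equation}

These inputs can be tested against the full calculation of Ref.~\cite{CMR}.
Reversing the sign of its interference term gives the UU prediction at $t=1$, up
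to small absorptive terms. For CMS electrons and $M=5.6$~TeV, this yields 10.3
and 5.2 signal events in bins I and II. Equation~\eqref{eq:s} gives 9.3 and 1.8.
The bound is close in bin~I and conservative in bin~II, where it discards most of
the peak.

We correlate the two bins fully through one log-normal nuisance parameter $\eta$:
\[
 \chi^2(s)=\min_\eta\Big\{\eta^2+2\sum_i\Big[\nu_i-n_i
 +n_i\ln\frac{n_i}{\nu_i}\Big]\Big\},\qquad
 \nu_i=(b_i+s_i)\,e^{\epsilon_i\eta}.
\]
For $s=0$ the minimum is $\chi^2(0)=1.06$, at $\eta=-0.28$. The best-fit signal
strength is negative, so the test statistic is $q=\chi^2(s)-\chi^2(0)$. Let $q_A$
be its value for $n_i=b_i$. For $q>q_A$, the asymptotic formulae of
Ref.~\cite{Cowan} give
\[
 \mathrm{CL}_s=\Phi\Big(-\frac{q+q_A}{2\sqrt{q_A}}\Big)\Big/
 \Phi\Big(-\frac{q-q_A}{2\sqrt{q_A}}\Big).
\]
Since $s_i$ decreases with $\gamma$, it suffices to consider the largest width.
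Table~\ref{tab:uu} lists the results.

\begin{table}[t]
\centering
\begin{tabular}{cccccccccc}
\hline
$\gamma^2$ & $\bar M$ [TeV] & $\av{D}_{\rm I}$ & $\av{D}_{\rm II}$ &
$s_{\rm I}$ & $s_{\rm II}$ & $\eta$ & $q$ & $q_A$ & CL$_s$\\
\hline
0.6 & 5.9 & 0.706 & 0.507 & 15.0 & 2.18 & $-1.43$ & 4.43 & 3.02 & 0.047\\
0.01 & 6.3 & 0.722 & 0.479 & 13.9 & 2.45 & $-1.39$ & 4.42 & 2.86 & 0.049\\
\hline
\end{tabular}
\caption{Minimal UU signals and the resulting CL$_s$ values, for all perturbative
couplings (first row) and for $0.6\le t\le3$ (second row).}
\label{tab:uu}
\end{table}

It remains to cover the lower masses. Since $\av{D}_i$ is convex in $1/\bar M^2$,
it is largest at an end of any mass interval. At $\bar M=4.1$~TeV, the pair
$(\av{D}_{\rm I},\av{D}_{\rm II})$ is $(0.51,0.48)$ for $\gamma^2=0.6$ and
$(0.43,0.12)$ for $\gamma^2=0.01$. These values lie below those of
Table~\ref{tab:uu}, so the signal in both bins is at least as large down to
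4.1~TeV.

For $2.8\le\bar M\le4.1$~TeV one has $\av{D}_{\rm I}\le0.51$. Bin~I alone then
predicts more than 74 events against 39 observed, a discrepancy of over three
standard deviations. Finally, $\bar M<2.8$~TeV implies $M<3.6$~TeV, which is
excluded in Ref.~\cite{Jezo}.

Because $M\ge\bar M$, and because the two heavy bosons are degenerate up to
electroweak-scale corrections \cite{Hsieh,Jezo}, we obtain at 95\% C.L.
\begin{equation}
 M_{W'}\simeq M_{Z'}>
 \begin{cases}
 5.9~\text{TeV}&\text{for all }g_q^2,\,g_\ell^2\le4\pi,\\
 6.3~\text{TeV}&\text{for }0.6\le t\le3 .
 \end{cases}
 \label{eq:limUU}
\end{equation}
Near these masses the signal scales roughly as $fM^{-2.3}$. Taking $f=0.85$ would
therefore lower the limits by about 0.15~TeV.

\section{Conclusion}
\label{sec:4}

We have derived two inequalities, Eqs.~\eqref{eq:main} and \eqref{eq:CS}, that
turn published Drell--Yan results into limits on interfering gauge bosons of
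finite mass and width.

In the SSM, the $W'$ boson is excluded below 9.7~TeV, compared with 3.5~TeV in
Ref.~\cite{JezoPoS} and 6.0~TeV in the strongest resonance search. The
sensitivity comes from the CMS measurement of $\Wob$. What we add is the
demonstration that on-shell production leaves no allowed window above the direct
limit.

In the UU model, the limit of 3.9--4~TeV on the $W'$ and $Z'$ masses rises to
5.9~TeV for all perturbative couplings, where Eq.~\eqref{eq:W} gives 5.4~TeV. For
$0.6\le t\le3$ it rises to 6.3~TeV, where resonance searches give at most about
6.1~TeV. We have not improved the limit on the SSM $Z'$ boson.

These limits are reinterpretations. They depend on asymptotic statistics, on the
interpolated spectra of Sec.~\ref{sec:mt} and on the assumptions stated in
Sec.~\ref{sec:3}. We have not evaluated the recent global contact likelihood of
Ref.~\cite{Marzocca}, which contains more data and may yield stronger limits once
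finite-mass effects are included.

\end{document}
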